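\documentclass[11pt]{article}

\usepackage{a4wide}
\usepackage{amsmath,amsfonts,amssymb}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\ch}{ch}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\BM}{\overline{H}}

\title{An elementary computation of the cohomology\\
of the Mumford system and its variants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\noindent
\begin{small}%
\textbf{Abstract:} ~
The aim of this paper is to give a short proof of the theorem of
Inoue and Yamazaki \cite{IY} on the Betti numbers of affine hyperelliptic
Jacobi varieties, which are the generic level sets of the Mumford system,
the even Mumford system and the hyperelliptic Prym systems.
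We prove the theorem in its general form, for all the loci $W_r$.
The argument takes place in the symmetric products of an affine curve,
and uses no intersection cohomology, Hodge theory or spectral sequence.
\end{small}

\baselineskip 15pt
\parskip 2pt

\section{Introduction}

Fix an integer $g \geq 1$.
A point in the phase space of the Mumford system \cite{Mumford}
is a polynomial matrix
\begin{align}
  \label{Lax}
  l(x) = \begin{pmatrix} v(x) & w(x) \\ u(x) & -v(x) \end{pmatrix}
\end{align}
with $u, w$ monic, $\deg u = g$, $\deg w = g+1$ and $\deg v < g$.
The system has $g$ commuting vector fields $D_1, \ldots, D_g$,
and they preserve the polynomial $f = uw+v^2$.
For squarefree $f$, Mumford identified the level set with
the complement $J \setminus \Theta$ of the theta divisor
in the Jacobi variety of the curve $y^2 = f(x)$.

Nakayashiki and Smirnov \cite{NS1} used the $D_i$ to attach
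a complex $\mathcal{C}_f^*$ to every level set.
Their conjecture that $\dim H^k(\mathcal{C}_f^*)$ does not vary with $f$
can be tested by comparing two sets of numbers:
\begin{enumerate}
\renewcommand{\labelenumi}{(\arabic{enumi})}
\item
the $q$-Euler characteristic of $\mathcal{C}_f^*$ when $f$ is a power of $x$,
found in \cite{NS1};
\item
the Betti numbers of the level set when $f$ is squarefree,
given by Nakayashiki \cite{Nakayashiki}.
\end{enumerate}
The main results of Inoue and Yamazaki \cite{IY} determine (1) and (2)
for the even Mumford system and the hyperelliptic Prym systems \cite{FV}.
In these cases two or three translates of $\Theta$ are removed from $J$.
All the difficulty lies in (2), which they deduce from a theorem
about the images $W_r \subset J$ of the symmetric products of the curve
(Theorem \ref{main} below).

The existing proof first computes the cohomology of the singular varieties $W_r$.
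It rests on the fact that $W_r$ is a rational homology manifold.
This is proved in \cite{IY} by the decomposition theorem;
see Shende and Tsimerman \cite{ST} for another account and for the history.
Budur and Doan \cite{BD} have recently derived the same fact, and the
ring $H^*(W_r)$, from a local model of $W_r$ and results on secant varieties.
To pass from $W_r$ to a union of three translates,
\cite{IY} further uses a spectral sequence,
which degenerates by the theory of weights.

We give a proof in which the cohomology of $W_r$ never appears.
Each variety in question is the space of effective divisors of degree $r$
on an affine curve $C$ that contain no conjugate pair of points.
Two observations then suffice.
When $C$ is a double cover of the affine line $\Aff$,
the divisors that do contain a pair form a space with the same
Borel-Moore homology as $C(r-2) \times \Aff$,
where $C(r-2)$ is the symmetric product (Lemma \ref{pairs}).
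This settles the cases of one and two translates.
Next, the divisors without a pair that meet a ray from a Weierstrass point
to infinity form a space with no Borel-Moore homology at all (Lemma \ref{ray}).
This reduces the case of three translates to Pascal's rule.

Several ingredients have appeared before.
The description by divisors is Mumford's \cite{Mumford}.
The stratification by the number of conjugate pairs was used in
\cite{Nakayashiki} \S 2 to compute Euler characteristics.
Lemma \ref{pairs} adapts the method of Arnold \cite{Arnold} and
Segal \cite{Segal} for spaces of polynomials, and its degree argument
is also used by Farb and Wolfson (\cite{FW} \S 3, Step 5).
The map $\mu$ of that lemma occurs, for another purpose,
in the work of Seidel and Smith \cite{SS}.
Splitting off a half-open interval, as we do in Lemma \ref{ray},
is a familiar device for configuration spaces.
To our knowledge these methods have not been used to prove
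Theorem \ref{main}.

The plan is as follows.
In \S 2 we prove the formulas for the Betti numbers.
In \S 3 we add the short computation of (1),
so that all the cohomological main results of \cite{IY} are covered.
The Noumi-Yamada system, which is an independent second subject of \cite{IY},
is not discussed here.


\section{Betti numbers of affine Jacobi varieties}

\subsection{Statement of results}

Let $X$ be a compact Riemann surface of genus $g$ with a double covering
$\pi: X \to \PP^1$ and covering involution $\iota$.
We denote its Jacobi variety by $J$ and the theta divisor by $\Theta$.
Choose a Weierstrass point $O$, that is, a fixed point of $\iota$,
and two distinct points $\infty_+$ and $\infty_- = \iota(\infty_+)$. Put
\[
 \Theta' = \Theta \cup (\Theta + [\infty_- - \infty_+]), \qquad
 \Theta'' = \Theta \cup (\Theta + [\infty_+ - O]) \cup (\Theta + [\infty_- - O]).
\]
We abbreviate $\dim H^k(Y, \CC)$ to $h^k(Y)$, and set $\binom{n}{k}=0$ for $k<0$.
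The first line below is Nakayashiki's formula \cite{Nakayashiki},
and the others are due to Inoue and Yamazaki.

\begin{theorem}{\rm (\cite{IY} Theorems 2.1--2.3)}
\label{jac}
The Betti numbers in degrees $0 \leq k \leq g$ and the Euler characteristics are
\begin{align*}
 h^k(J \setminus \Theta) &= \tbinom{2g}{k} - \tbinom{2g}{k-2}, &
 \chi(J \setminus \Theta) &= (-1)^g \bigl( \tbinom{2g}{g} - \tbinom{2g}{g-1} \bigr),
 \\
 h^k(J \setminus \Theta') &= \tbinom{2g+1}{k} - \tbinom{2g+1}{k-2}, &
 \chi(J \setminus \Theta') &= (-1)^g \bigl( \tbinom{2g+1}{g} - \tbinom{2g+1}{g-1} \bigr),
 \\
 h^k(J \setminus \Theta'') &= \tbinom{2g+2}{k}, &
 \chi(J \setminus \Theta'') &= (-1)^g \tbinom{2g+1}{g}.
\end{align*}
\end{theorem}

\subsection{Notation and the general form}

For a space $Y$ we write $Y(r) = Y^r/\mathfrak{S}_r$, and view its points
as effective divisors of degree $r$ on $Y$.
Thus $Y(0)$ is a point, and $Y(r)$ is empty for $r<0$.
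For $r \leq g$, let $W_r$ be the image of
\[
  \varphi_r : X(r) \to J ~;~ D \mapsto [D - rO].
\]
For a finite subset $S \subset X$ we put
$W_r^S = \bigcup_{P \in S} (W_r + [P-O])$.
As in \cite{IY}, we write $W_r^{\pm}$ and $W_r^{0\pm}$ for this set when
$S = \{\infty_+, \infty_-\}$ and $S = \{O, \infty_+, \infty_-\}$ respectively.

\begin{theorem}{\rm (\cite{IY} Theorem 2.4)}
\label{main}
Let $0 \leq r \leq g$. If $0 \leq k \leq r$, then
\begin{align}
 \label{one}
 h^k(W_r \setminus W_{r-1}) &= \binom{2g}{k} - \binom{2g}{k-2},
 \\
 \label{two}
 h^k(W_r \setminus W_{r-1}^{\pm}) &= \binom{2g+1}{k} - \binom{2g+1}{k-2},
 \\
 \label{three}
 h^k(W_r \setminus W_{r-1}^{0\pm}) &= \binom{2g+2}{k}.
\end{align}
All the remaining Betti numbers of these varieties vanish.
\end{theorem}

By the theorems of Jacobi and Riemann, $W_g = J$, and $\Theta, \Theta', \Theta''$
are translates of $W_{g-1}, W_{g-1}^{\pm}, W_{g-1}^{0\pm}$.
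So Theorem \ref{jac} follows by taking $r=g$ and forming alternating sums.

\subsection{Review of standard facts}

An effective divisor $D$ on $X$ is called {\it semi-reduced}
if there is no $P \in X$ with $D \geq P + \iota(P)$.
Multiple points are allowed, except at the Weierstrass points.
From the theory of special divisors we need only the following.

\begin{proposition}{\rm (\cite{ACGH} p.~13)}
\label{rigid}
If $D$ is semi-reduced of degree $r \leq g$,
then the linear system $|D|$ consists of $D$ alone.
\end{proposition}
Indeed, the effective canonical divisors are the $\pi^* E$ with
$E \in \PP^1(g-1)$, and for semi-reduced $D$ the condition $\pi^* E \geq D$
means $E \geq \pi_* D$.
Hence $\dim H^0(X, K-D) = g-r$, and the Riemann-Roch theorem applies.

We use the Borel-Moore homology $\BM_i(Y) = H^i_c(Y, \CC)^*$.
Our spaces are locally compact and semi-algebraic,
so these groups have finite dimension.
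They have the following properties (see \cite{Bredon} Chapters II and V).
\begin{enumerate}
\renewcommand{\labelenumi}{(\alph{enumi})}
\item
$\BM_*$ is covariant for proper maps.
A closed subset $Z \subset Y$ gives an exact sequence
\[
 \cdots \to \BM_i(Z) \to \BM_i(Y) \to \BM_i(Y \setminus Z)
 \to \BM_{i-1}(Z) \to \cdots,
\]
which is natural for proper maps $p : (Y', p^{-1}(Z)) \to (Y, Z)$.
\item
$\BM_*(Y \times Y') = \BM_*(Y) \otimes \BM_*(Y')$.
The group $\BM_*(\CC^j)$ is spanned by the fundamental class,
and $\BM_*$ of a half-open interval is zero.
\item
For a finite group $G$ acting on $Y$, the group $\BM_*(Y/G)$ is
the space of coinvariants of $\BM_*(Y)$.
\item
$H^k(Y, \CC) \cong \BM_{2r-k}(Y)$ for a complex manifold $Y$ of dimension $r$.
\end{enumerate}
By a {\it stratification} we mean a finite partition $Y = \bigsqcup_j Y_j$
such that each $\bigcup_{i \geq j} Y_i$ is closed.
Property (a) and the five lemma give, by induction on the number of strata:
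\begin{enumerate}
\item[(e)]
A proper map $p: Y' \to Y$ is an isomorphism on $\BM_*$
if every $p^{-1}(Y_j) \to Y_j$ is.
In particular (take $Y'$ empty), $\BM_*(Y) = 0$ if every $\BM_*(Y_j)$ is zero.
\end{enumerate}
Finally, the maps $Y^r \to Y(r)$ and $Y(a) \times Y(b) \to Y(a+b)$ are proper,
and a proper map is a homeomorphism over any subset of the target
over which it is bijective.
This justifies the identifications of spaces made below.

\subsection{Lemmas on semi-reduced divisors}

For $Y \subset X$, let $U_r(Y) \subset Y(r)$ be the set of semi-reduced divisors.
It is open, since $X(r) \setminus U_r(X)$ is an image of
the compact space $X(r-2) \times X$.
In particular $U_r(Y)$ is a complex manifold of dimension $r$
when $Y$ is open in $X$.

\begin{lemma}
\label{model}
Let $S \subset X$ be finite and non-empty, and let $0 \leq r \leq g$.
Then $\varphi_r$ maps $U_r(X \setminus S)$ homeomorphically
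onto $W_r \setminus W_{r-1}^S$.
\end{lemma}
{\it Proof.}
The point $\varphi_r(D)$ lies in $W_{r-1}^S$ exactly when
some member of $|D|$ meets $S$.
This is so if $D$ itself meets $S$.
It is also so if $D$ contains a fiber of $\pi$,
because that fiber is linearly equivalent to one through a point of $S$.
In the remaining case $D \in U_r(X \setminus S)$,
and $|D| = \{D\}$ by Proposition \ref{rigid}.
Hence $U_r(X \setminus S)$ is the inverse image of $W_r \setminus W_{r-1}^S$
under the proper surjection $\varphi_r: X(r) \to W_r$,
and $\varphi_r$ is injective on it.
~~$\square$

From now on we put
\[
  \Aff = \PP^1 \setminus \{\infty\}, \qquad
  C = \pi^{-1}(\Aff), \qquad U_r = U_r(C), \qquad
  H = \BM_1(C), \qquad n = \dim H.
\]
By the choice of a coordinate on $\PP^1$, we can arrange either
$C = X \setminus \{O\}$, and then $n = 2g$,
or $C = X \setminus \{\infty_+, \infty_-\}$, and then $n = 2g+1$.
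The next two lemmas hold in both cases.

\begin{lemma}
\label{pairs}
Let $Z = C(r) \setminus U_r$. The proper map
\[
  \mu : C(r-2) \times \Aff \to Z ~;~ (D, x) \mapsto D + \pi^* x
\]
induces an isomorphism on $\BM_*$.
\end{lemma}
{\it Proof.}
An effective divisor on $C$ is uniquely of the form $D + \pi^* E$,
with $D$ semi-reduced and $E$ an effective divisor on $\Aff$.
Let $Z_j \subset C(r)$ be the locus where $\deg E = j$.
The proper map
\[
  C(r-2j) \times \Aff(j) \to C(r) ~;~ (D, E) \mapsto D + \pi^* E
\]
has image $\bigcup_{i \geq j} Z_i$ and is bijective over $Z_j$.
So the $Z_j$ with $j \geq 1$ stratify $Z$, and $Z_j = U_{r-2j} \times \Aff(j)$.
Using the same description for $C(r-2)$,
we identify $\mu^{-1}(Z_j) \to Z_j$ with
\[
  U_{r-2j} \times \Aff(j-1) \times \Aff \to U_{r-2j} \times \Aff(j)
  ~;~ (D, E, x) \mapsto (D, E+x).
\]
The coefficients of monic polynomials identify $\Aff(j)$ with $\CC^j$.
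Thus $(E, x) \mapsto E+x$ is a proper holomorphic map $\CC^j \to \CC^j$
of degree $j$.
It multiplies the fundamental class by $j \neq 0$,
and the lemma follows from (b) and (e).
~~$\square$

The homology of $C(r)$ is obtained as in Macdonald \cite{Macdonald}.
As $C$ is connected and not compact,
$\BM_*(C) = H \oplus \CC \eta$, where $\eta \in \BM_2(C)$ is the fundamental class.
By (b) and (c), addition of divisors makes $\bigoplus_r \BM_*(C(r))$
the free graded commutative algebra $\CC[\eta] \otimes \wedge^* H$ on this space.
In other words,
\begin{align}
  \label{sym}
  \BM_{2r-k}(C(r)) =
  \begin{cases}
    \eta^{r-k} \otimes \wedge^k H & (0 \leq k \leq r), \\
    0 & (\text{otherwise}).
  \end{cases}
\end{align}
Let $\gamma \in \BM_2(C(2)) = \wedge^2 H$ be the image of
the fundamental class of $\Aff$ under $x \mapsto \pi^* x$.

\begin{lemma}
\label{gamma}
Multiplication by $\gamma$ is injective on $\wedge^d H$ for $d < g$.
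\end{lemma}
{\it Proof.}
Let $\Gamma \in \BM_2(C \times C) = H \otimes H$ be the class of
the graph of $\iota$.
Its image in $\BM_2(C(2))$ is $2\gamma$, since $\pi$ has degree two.
As a bilinear form on $H^* = H^1_c(C)$, the tensor $\Gamma$ is
$(\alpha, \beta) \mapsto \int_C \alpha \wedge \iota^* \beta$,
up to an overall sign.
The map $H^1_c(C) \to H^1(X)$ is surjective because $X \setminus C$ is finite,
and $\iota^* = -1$ on $H^1(X)$ because $H^1(\PP^1) = 0$.
So $\Gamma$ is, up to sign, the pull-back of the intersection form of $X$,
and is alternating of rank $2g$. Therefore
\[
  \gamma = a_1 \wedge b_1 + \cdots + a_g \wedge b_g
\]
with $a_1, b_1, \ldots, a_g, b_g$ part of a basis of $H$.

The rest is the usual $\mathfrak{sl}_2$ computation.
Give $\wedge^* H$ the Hermitian product for which the monomials
in this basis are orthonormal.
Let $e_i$ be multiplication by $a_i \wedge b_i$, and let $e = \sum_i e_i$.
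Then $[e_i^*, e_j] = 0$ for $i \neq j$,
while $[e_i^*, e_i]$ multiplies a monomial by $1$, $0$ or $-1$
according as it contains none, one or both of $a_i, b_i$.
For $\omega \in \wedge^d H$ this gives
\[
  \| \gamma \wedge \omega \|^2
  = \| e^* \omega \|^2 + \langle [e^*, e] \omega, \omega \rangle
  \geq (g-d) \| \omega \|^2. \qquad \square
\]

\subsection{Proof of \eqref{one} and \eqref{two}}

By Lemma \ref{pairs} and \eqref{sym}, the group
$\BM_{2r-k}(Z) \cong \BM_{2r-k-2}(C(r-2))$ vanishes unless $2 \leq k \leq r$.
In that range, the definition of $\mu$ shows that
$\BM_{2r-k}(Z) \to \BM_{2r-k}(C(r))$ is multiplication by $\gamma$,
\[
  \eta^{r-k} \otimes \wedge^{k-2} H \to \eta^{r-k} \otimes \wedge^k H.
\]
Since $r \leq g$, it is injective by Lemma \ref{gamma}.
So the sequence (a) for $Z \subset C(r)$ breaks into short exact sequences,
and (d) yields
\begin{align}
  \label{quotient}
  H^k(U_r, \CC) \cong
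  \begin{cases}
    \wedge^k H \big/ \bigl( \gamma \cdot \wedge^{k-2} H \bigr) & (0 \leq k \leq r), \\
    0 & (\text{otherwise}).
  \end{cases}
\end{align}
The quotient has dimension $\binom{n}{k} - \binom{n}{k-2}$.
By Lemma \ref{model}, this is \eqref{one} for $C = X \setminus \{O\}$
and \eqref{two} for $C = X \setminus \{\infty_+, \infty_-\}$.
~~$\square$

\subsection{Proof of \eqref{three}}

We take $C = X \setminus \{\infty_+, \infty_-\}$.
After a translation and a rotation of $\Aff$, we have $\pi(O) = 0$
and no branch point of $\pi$ is a positive real number.
Then $L = \pi^{-1}([0, \infty))$ is closed in $C$,
and consists of two conjugate rays joined at $O$.
We identify $L$ with $\mathbb{R}$ so that $O = 0$ and $\iota(t) = -t$.
Let $R \subset L$ be the ray $t \geq 0$.

\begin{lemma}
\label{ray}
Let $F \subset U_r$ be the closed set of divisors which meet $R$.
Then $\BM_*(F) = 0$.
\end{lemma}
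{\it Proof.}
We stratify $F$ by the number $j \geq 1$ of points on $L$,
counted with multiplicity.
As $L$ is stable under $\iota$, a divisor is semi-reduced if and only if
its parts on $L$ and off $L$ are.
So the $j$-th stratum is $G_j \times U_{r-j}(C \setminus L)$,
where $G_j \subset U_j(L)$ is the set of divisors meeting $R$.
By (b) and (e), it suffices to prove $\BM_*(G_j) = 0$.

The space $G_1 = R$ is a half-open interval.
For $j \geq 2$, list the points of a divisor in $U_j(L)$ so that
$|t_1| \leq |t_2| \leq \cdots \leq |t_j|$.
Being semi-reduced means that $t_a + t_b \neq 0$ for $a \neq b$.
Hence the list is unique, and $t_2 \neq 0$.
Write $t_1 = s t_2$ and let $D' \in U_{j-1}(L \setminus \{O\})$ be
the divisor formed by $t_2, \ldots, t_j$.
Any such $D'$ can occur, and the only condition on $s$ is $-1 < s \leq 1$.
Thus
\[
  U_j(L) \cong (-1, 1] \times U_{j-1}(L \setminus \{O\}).
\]
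The second factor is the disjoint union of two open sets:
the set $B$ where $D'$ has a positive point,
and the set $B'$ where all its points are negative.
Over $B$ the divisor always meets $R$.
Over $B'$ it does so exactly when $s \leq 0$.
Therefore
\[
  G_j \cong \bigl( (-1, 1] \times B \bigr) \sqcup \bigl( (-1, 0] \times B' \bigr),
\]
and $\BM_*(G_j) = 0$ by (b).
~~$\square$

Put $V_r = U_r(C \setminus \{O\})$.
By Lemma \ref{model} it is homeomorphic to $W_r \setminus W_{r-1}^{0\pm}$.
Let $r \geq 1$.
A semi-reduced divisor contains $O$ at most once,
so adding $O$ identifies $V_{r-1}$ with the closed subset
$U_r \setminus V_r$ of $U_r$.
This subset lies in $F$.
By Lemma \ref{ray} the map $\BM_*(V_{r-1}) \to \BM_*(U_r)$ is zero,
and (a) gives exact sequences
\[
  0 \to \BM_{2r-k}(U_r) \to \BM_{2r-k}(V_r) \to \BM_{2r-k-1}(V_{r-1}) \to 0.
\]
By (d) we obtain, for every $k$,
\begin{align}
  \label{pascal}
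  h^k(V_r) = h^k(U_r) + h^{k-1}(V_{r-1}).
\end{align}
We now use induction on $r$, starting from the point $V_0$.
For $k > r$ both terms on the right vanish.
For $0 \leq k \leq r$, \eqref{two} and Pascal's rule give
\[
  h^k(V_r) = \binom{2g+1}{k} - \binom{2g+1}{k-2} + \binom{2g+2}{k-1}
           = \binom{2g+2}{k}.
\]
This is \eqref{three}, and Theorem \ref{main} is proved.
~~$\square$

\begin{remark}
The proof of \eqref{pascal} is unchanged if other Weierstrass points
have already been removed, and it applies to either choice of $C$.
So if $C'$ is $C$ with $m$ Weierstrass points removed and $k \leq r \leq g$,
then $h^k(U_r(C'))$ is the coefficient of $t^k$ in $(1+t)^n (1-t^2)/(1-t)^m$.
\end{remark}


\section{Variants of the Mumford system}

\subsection{Even Mumford system and hyperelliptic Prym systems}

These systems have Lax matrices of the form \eqref{Lax}.
For the even Mumford system the entries are
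\[
  u = x^g + \sum_{i=1}^{g} u_i x^{g-i}, \qquad
  v = \sum_{i=2}^{g+1} v_i x^{g+1-i}, \qquad
  w = x^{g+2} + \sum_{i=1}^{g+2} w_i x^{g+2-i},
\]
and we write $uw+v^2 = x^m + \sum_{i=1}^m f_i x^{m-i}$ with $m = 2g+2$.
For the Prym systems of types (I) and (II),
put $\epsilon = 0$ and $\epsilon = 1$ respectively. The entries are
\begin{gather*}
  u = x^{2g+\epsilon} + \sum_{i=1}^{g} u_i x^{2g+\epsilon-2i}, \qquad
  v = \sum_{i=1}^{g+\epsilon} v_i x^{2g+1+\epsilon-2i}, \\
  w = x^{2g+2+\epsilon} + \sum_{i=1}^{g+1} w_i x^{2g+2+\epsilon-2i},
\end{gather*}
and we write $uw+v^2 = x^{2m} + \sum_{i=1}^m f_i x^{2m-2i}$ with $m = 2g+1+\epsilon$.
By \cite{FV} Propositions 3.1--3.3 (see also \cite{IY} \S 3),
the level set over a squarefree polynomial is, in the three cases,
$J \setminus \Theta'$, $J \setminus \Theta''$ and
two disjoint copies of $J \setminus \Theta''$,
for a suitable curve of genus $g$.
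Theorem \ref{jac} gives its Betti numbers.

\subsection{The $q$-Euler characteristics}

In each case, let $\mathcal{A}$ be the polynomial ring in
the $m+g$ coefficients $u_i, v_i, w_i$, each having its index as its degree.
Then $f_i$ is homogeneous of degree $i$,
and $\mathcal{A}_0 = \mathcal{A}/(f_1, \ldots, f_m)$ is graded.
The complex of the level set $f_1 = \cdots = f_m = 0$ has the terms
\[
  \mathcal{C}_0^k = \mathcal{A}_0 \otimes
  \wedge^k (\CC dt_1 \oplus \cdots \oplus \CC dt_g), \qquad \deg dt_i = -i,
\]
and the differential $\sum_i dt_i \wedge D_i$.
Its $q$-Euler characteristic is $\chi_q = \sum_k (-1)^k \ch(\mathcal{C}_0^k)$,
where $\ch$ denotes the Hilbert series in the variable $q$.
We write $[k] = 1-q^k$ and $[k]! = [1][2] \cdots [k]$.

The following formulas come from the method of \cite{NS1, NS2};
the first is credited in \cite{IY} to Nakayashiki.
We include the proof only for completeness.

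\begin{theorem}{\rm (\cite{IY} Theorems 3.5, 3.8)}
For the even Mumford system and the Prym systems (I) and (II),
the series $(-1)^g q^{g(g+1)/2} \chi_q$ is respectively
\[
  \frac{[1]\,[2g+2]!}{[g+1]!\,[g+2]!}, \qquad
  \frac{[2g+1]!}{[g]!\,[g+1]!}, \qquad
  \frac{[2g+2]!}{[g+1]!\,[g+1]!}.
\]
In each case $\chi_q$ tends to the Euler characteristic of
the generic level set as $q \to 1$.
\end{theorem}
{\it Proof.}
Suppose that $f_1, \ldots, f_m$ and the first $g$ of the $v_i$ vanish at a point.
Then $v = 0$; in case (II) we use $f_m = v_{g+1}^2$.
So $uw$ is a power of $x$, and all $u_i$ and $w_i$ vanish too.
These $m+g$ elements thus form a homogeneous system of parameters
of the polynomial ring $\mathcal{A}$, and hence a regular sequence.
It follows that $\ch(\mathcal{A}_0) = [m]! \ch(\mathcal{A})$, and
\[
  \chi_q = \ch(\mathcal{A}_0) \prod_{i=1}^g (1-q^{-i})
         = (-1)^g q^{-g(g+1)/2} \, [g]! \, [m]! \, \ch(\mathcal{A}).
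\]
Substituting $\ch(\mathcal{A}) = \prod_z [\deg z]^{-1}$,
where $z$ runs over the variables, gives the three formulas.
Their limits at $q=1$ are
$\binom{2g+1}{g} - \binom{2g+1}{g-1}$, $\binom{2g+1}{g}$ and $2\binom{2g+1}{g}$,
in agreement with Theorem \ref{jac}.
~~$\square$


\end{document}
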